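\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Equality in the Homma-Kim bound]{Equality in the Homma-Kim bound:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tironi's classification of the hypersurfaces
over a finite field which have no linear component and whose number of
rational points equals the Homma-Kim bound. The equation is read off
from its expansions along two linear subspaces of codimension two. The
argument treats all dimensions at once and uses no theorem on plane
curves.
\end{abstract}

\maketitle

\section{Introduction}

Homma and Kim proved in \cite{HK2} that a hypersurface of degree $d$ in
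$\PP^{n+1}$, $n\geq 2$, defined over $\Fq$ and containing no
$\Fq$-hyperplane, has at most
$$\Theta_n^{d,q}:=(d-1)q^n+dq^{n-1}+q^{n-2}+\dots+q+1$$
rational points. They determined the surfaces attaining this number in
\cite{HK3,HK4}, and Tironi \cite{T1} obtained the list in every
dimension. In this note we give an elementary proof of the bound and of
Tironi's classification. We write $N_q(X)$ for the number of
$\Fq$-points of $X$, and for $n=2$ a cone over a surface means the
surface itself.

\begin{thm}\label{main}
Let $n,d\geq 2$, and let $X\subset\PP^{n+1}$ be defined by a form of
degree $d$ over $\Fq$ with no linear factor over $\Fq$. Then
$N_q(X)\leq\Theta_n^{d,q}$, with equality exactly in the following
cases:
\begin{enumerate}
\item[$(1)$] $d=q+1$ and $X$ is a space filling hypersurface
$$\sum_{i,j=0}^{n+1}a_{ij}X_iX_j^q=0,$$
where the matrix $A=(a_{ij})$ satisfies ${}^t\!A=-A$ and has zero
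diagonal; such an $X$ is nonsingular if and only if $\det A\neq 0$;
\item[$(2)$] $d=\sqrt q+1$ and, in suitable coordinates over $\Fq$, $X$
is the cone over the nonsingular Hermitian surface
$$X_0^{\sqrt q+1}+X_1^{\sqrt q+1}+X_2^{\sqrt q+1}+X_3^{\sqrt q+1}=0;$$
\item[$(3)$] $d=2$ and, in suitable coordinates over $\Fq$, $X$ is the
cone over the hyperbolic quadric surface $X_0X_2+X_1X_3=0$.
\end{enumerate}
\end{thm}

As in \cite{T1}, the nonsingular case follows at once.

\begin{cor}\label{cor}
For $n,d\geq 2$, the nonsingular hypersurfaces with $\Theta_n^{d,q}$
rational points are those in $(1)$ with $\det A\neq 0$, which forces
$n$ to be even, and those in $(2)$ and $(3)$ with $n=2$.
\end{cor}

The proofs in \cite{HK3,HK4,T1} go through plane sections. To find the
possible degrees they use the Sziklai bound, whose proof was completed
in \cite{HK1}, and the Weil bound for singular curves \cite{AP}. To
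recognize the Hermitian surface they use the characterization of
Hermitian curves in \cite{HSTV}. Both steps need separate arguments
over $\mathbb{F}_4$. Higher dimensions are then reached by induction
and a theorem on maximal arcs. The later generalizations \cite{HK5,T2}
take these classifications as input.

None of these results is used here, and neither is Serre's bound. The
only estimate we quote is the elementary bound for the number of zeros
of a polynomial in affine space. Put $r=d-1$, and suppose that equality
holds and $d\leq q$. A count shows that $X$ contains a subspace
$\{x=y=0\}$ and that, to first order along it, the equation of $X$ is
$xz^r+yw^r$, with $r$ a power of the characteristic. Comparing two such
subspaces gives $t^{r^2}=t$ for all $t\in\Fq$, so $r$ is $1$ or
$\sqrt q$. The remaining coefficients vanish by the uniqueness of
expansions in base $r$.

The count in Proposition \ref{count} is that of
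\cite[Theorem 3.2]{HK5} and \cite[\S 2]{T2}. We apply it to every
subspace which is maximal under inclusion, and not only to one of
largest dimension, so that it settles its own equality case. The
statement of Proposition \ref{star} is known
(\cite[\S 3]{HK4}, \cite[\S 2]{T1}), and the case $d=q+1$ goes back to
Tallini (see \cite[\S 4.3]{HK3}); we include proofs of both.
Coordinates adapted to configurations of lines are also used in
\cite{PRS}, to characterize Hermitian surfaces by their number of
lines. The main simplification lies in Proposition \ref{jet} and in the
two claims of Section \ref{proof}.

\medskip

\noindent\textit{Note}. In \cite[Theorem 1]{T1}, case $(3)$ is written
as $X_0\ell_0+X_1\ell_1=0$ with linear forms $\ell_0,\ell_1$. Our case
$(3)$ says in addition that $X_0,X_1,\ell_0,\ell_1$ are linearly
independent, in agreement with \cite[Theorem 1]{T2}. This strengthens
the ``only if'' part, and it is needed for the ``if'' part: the
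irreducible cone $X_0X_2+X_1^2=0$ in $\PP^3$ has only
$q^2+q+1<\Theta_2^{2,q}$ rational points.

\section{Notation and preliminary results}

Let $q=p^s$ with $p$ prime, and put $r:=d-1\geq 1$. Points, subspaces,
polynomials and coordinates are taken over $\Fq$, except when we speak
of singular points. A subspace is \emph{contained} in a hypersurface if
the defining form restricts to the zero polynomial on it. Throughout,
$X=\{F=0\}$ satisfies the hypotheses of Theorem \ref{main}.

For a hypersurface $Y\subset\PP^m$ let $W(Y):=N_q(\PP^m)-N_q(Y)$ be the
number of points off $Y$. The inequality $N_q(X)\leq\Theta_n^{d,q}$ can
be rewritten as
\begin{equation}\label{bound}
W(X)\geq (q-r)(q^n+q^{n-1}).
\end{equation}
We call $X$ \emph{extremal} if $r<q$ and equality holds in
\eqref{bound}.

We use two textbook facts \cite[Chapter 6, \S 1]{LN}. A nonzero
polynomial of degree at most $r$ has at most $rq^k$ zeros in
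$\Fq^{k+1}$. A polynomial of degree less than $q$ in each variable
which vanishes on $\Fq^{k+1}$ is zero.

\begin{prop}\label{count}
Let $Y\subset\PP^m$ be a hypersurface of degree $r+1$, with $r<q$. Let
$K$ be maximal under inclusion among the subspaces contained in $Y$,
with $k:=\dim K\geq 0$. Then each $(k+1)$-dimensional subspace
$H\supset K$ has at least $(q-r)q^k$ points off $Y$, and
$$W(Y)\geq (q-r)(q^{m-1}+\dots+q^k).$$
In particular, \eqref{bound} holds for $r<q$.
\end{prop}

\begin{proof}
By maximality, the equation of $Y$ restricts to a nonzero form on $H$,
and this form is divisible by the equation of $K$ in $H$. So on the
affine space $H\setminus K\cong\Fq^{k+1}$ the hypersurface $Y$ is given
by a nonzero polynomial of degree at most $r$, which has at most $rq^k$
zeros. The $q^{m-k-1}+\dots+q+1$ sets $H\setminus K$ partition
$\PP^m\setminus K$, and the bound for $W(Y)$ follows.

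If $X$ has no points, \eqref{bound} is trivial. Otherwise take $Y=X$
and note that $k\leq n-1$, as $F$ has no linear factor.
\end{proof}

\begin{prop}\label{star}
An extremal $X$ contains a subspace of dimension $n-1$. Let
$L=\{x=y=0\}$ be any such subspace, in coordinates $(x,y,u)$ with
$u=(u_1,\dots,u_n)$. Then for each $(a,b)\in\Fq^2\setminus\{(0,0)\}$
there are a linear form $\ell\neq 0$, a scalar $c\neq 0$ and distinct
$c_1,\dots,c_r\in\Fq$ such that
$$F(a,b,u)=c\,(\ell(u)-c_1)\cdots(\ell(u)-c_r).$$
\end{prop}

\begin{proof}
Since $X$ has points and equality holds in \eqref{bound}, Proposition
\ref{count} shows that its maximal subspaces have dimension $n-1$, and
that each of the $q+1$ hyperplanes $H\supset L$ has exactly
$(q-r)q^{n-1}$ points off $X$. Now apply Proposition \ref{count} to the
hypersurface $X\cap H$ of $H\cong\PP^n$. It shows that all maximal
subspaces of $X\cap H$ have dimension $n-1$. Thus every point of
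$X\cap H$ is a zero of a linear factor of $F|_H$.

Take $H=\{bx=ay\}$, so that $H\setminus L$ consists of the points
$(a,b,u)$ with $u\in\Fq^n$. The polynomial $F(a,b,u)$ has degree at
most $r$ and exactly $rq^{n-1}$ zeros, and each of them is a zero of a
factor of degree one. Such a factor has $q^{n-1}$ zeros. Hence there
are $r$ such factors, and the affine hyperplanes which they define are
pairwise disjoint, that is, parallel and distinct.
\end{proof}

\begin{prop}\label{jet}
In the situation of Proposition $\ref{star}$, write
$F=F_0+\dots+F_r$, where $F_j$ is homogeneous of degree $j$ in $u$ and
of degree $r+1-j$ in $(x,y)$. Then $r=p^e$ for some $e\geq 0$, and
there are independent linear forms $z,w$ in $u$ such that
\begin{enumerate}
\item[(a)] $F_r=xz^r+yw^r$;
\item[(b)] $F_j(a^r,b^r,u)$ is a scalar multiple of $(az+bw)^j$, for
all $j$ and all $(a,b)\in\Fq^2\setminus\{(0,0)\}$;
\item[(c)] $F$ is a polynomial in $x,y,z,w$ alone.
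\end{enumerate}
\end{prop}

\begin{proof}
Write $F_r=xP(u)+yQ(u)$. The terms of degree $r$ in Proposition
\ref{star} show that, for every $(a,b)\neq(0,0)$, the form $aP+bQ$ is
nonzero and is a scalar multiple of the $r$-th power of a linear form.
So $P=\alpha z^r$ and $Q=\beta w^r$ are not proportional. The linear
forms $z,w$ are therefore independent, and we may take them as two of
the coordinates $u$.

For $(a,b)=(1,1)$ we get $\alpha z^r+\beta w^r=c\,\ell^r$, so the
coefficients $\lambda,\mu$ of $z,w$ in $\ell$ are nonzero. Write
$r=p^eh$ with $p\nmid h$. In $\ell^r=(\ell^{p^e})^h$ the monomial
$z^{r-p^e}w^{p^e}$ has coefficient $h\lambda^{r-p^e}\mu^{p^e}\neq 0$.
This monomial must then be $w^r$, that is, $r=p^e$. Hence
$t\mapsto t^r$ is an automorphism of $\Fq$, and rescaling $z$ and $w$
gives (a).

Now $F_r(a^r,b^r,u)=(az+bw)^r$. So the form $\ell$ which Proposition
\ref{star} attaches to $(a^r,b^r)$ is proportional to $az+bw$, and (b)
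follows by taking homogeneous parts. Finally, consider a monomial in
$u$ involving a coordinate other than $z,w$. Its coefficient in $F$ is
a form in $x,y$ of degree at most $r<q$. By (b) this form vanishes at
the $q$ pairs $(1,b^r)$, so it is zero. This proves (c).
\end{proof}

\begin{rem}\label{models}
The hypersurfaces of $\PP^{n+1}$ defined by
$$xz+yw\quad(r=1),\qquad xz^r+x^rz+yw^r+y^rw\quad(r=\sqrt q)$$
give equality in \eqref{bound}. Indeed, as functions on $\Fq^{n+2}$
these forms equal $\varphi(xz^r+yw^r)$, where $\varphi$ is the identity
or the trace $t\mapsto t+t^r$, respectively. In both cases $\varphi$
has exactly $r$ zeros in $\Fq$. For fixed $(x,y)\neq(0,0)$, the map
$(z,w)\mapsto xz^r+yw^r$ takes each value $q$ times. So the form is
nonzero at $(q^2-1)\cdot q(q-r)\cdot q^{n-2}$ vectors, that is, at
$(q-r)(q^n+q^{n-1})$ points.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof}

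For $d\geq q+1$ the inequality \eqref{bound} is trivial, and for
$d>q+1$ it is strict. For $d\leq q$ it was proved in Proposition
\ref{count}. We postpone the case $d=q+1$ to Proposition \ref{filling}
and assume that $X$ is extremal.

Take $x,y,z,w$ as in Proposition \ref{jet}. By Proposition \ref{star},
$F(1,0,z,w)$ has a factor $z-c$ and $F(0,1,z,w)$ has a factor $w-c'$.
So $X$ contains the subspaces
$$\{y=z-cx=0\}\qquad\text{and}\qquad\{x=w-c'y=0\}.$$
These four linear forms are a basis of the span of $x,y,z,w$. After a
change of coordinates we may thus assume that $F$ is a polynomial in
$x,y,z,w$ and that $X$ contains both
$$L=\{x=y=0\}\qquad\text{and}\qquad M=\{z=w=0\}.$$

Apply Proposition \ref{jet} to this $L$. As $F$ involves only
$x,y,z,w$, the two linear forms which it provides are a basis of the
span of $z,w$. We may therefore call them $z,w$ without changing $M$.
Since $M\subset X$, we have $F_0=0$. So $F=F_1+\dots+F_r$ with
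$F_r=xz^r+yw^r$, and Proposition \ref{jet}(b) gives
\begin{equation}\label{key}
F_j(a^r,b^r,-b,a)=0\qquad\text{for all } a,b\in\Fq,\ 1\leq j\leq r.
\end{equation}

\medskip

\noindent\textit{Claim 1.} $F_1=\alpha(x^rz+y^rw)$ with $\alpha\neq 0$,
and $r=1$ or $r=\sqrt q$.

\smallskip

\noindent The part of $F$ of degree $r$ in $(x,y)$ is $F_1$. By
Proposition \ref{jet}(a), applied to $M$, we have
$F_1=z\xi^r+w\eta^r$ with independent linear forms $\xi,\eta$ in $x,y$.
Since $r=p^e$, this reads
$$F_1=z(\alpha x^r+\beta y^r)+w(\gamma x^r+\delta y^r)\neq 0.$$
Taking $(a,b)=(0,1),(1,0),(1,1)$ in \eqref{key}, we find $\beta=0$,
$\gamma=0$ and $\delta=\alpha$, so $\alpha\neq 0$. Taking
$(a,b)=(1,t)$, we then find $t^{r^2}=t$ for all $t\in\Fq$. The
automorphism $t\mapsto t^p$ of $\Fq$ has order $s$, so $s$ divides
$2e$. As $r<q$ means $e<s$, either $e=0$ or $2e=s$. \hfill$\square$

\medskip

\noindent\textit{Claim 2.} $F_j=0$ for $1<j<r$.

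\smallskip

\noindent Here $q=r^2$ by Claim 1. The degrees $r+1-j$ and $j$ of $F_j$
in $(x,y)$ and in $(z,w)$ are both less than $r$, so
$F_j(1,y,z,1)=\sum_{0\leq i,k<r}c_{ik}y^iz^k$. By \eqref{key},
$$\sum_{0\leq i,k<r}(-1)^kc_{ik}\,t^{ri+k}=0\qquad\text{for all }
t\in\Fq.$$
The exponents $ri+k$ are distinct and less than $q$. Hence all $c_{ik}$
vanish, and so does the bihomogeneous form $F_j$. \hfill$\square$

\medskip

Thus equality requires $d\in\{2,\sqrt q+1,q+1\}$. We finish by taking
these degrees in turn.

\begin{prop}[$d=2$]
If $d=2$, equality holds in \eqref{bound} if and only if $X$ is as in
case $(3)$. Moreover, a quadric $X_0\ell_0+X_1\ell_1=0$ in $\PP^{n+1}$,
with $\ell_0=\sum a_iX_i$ and $\ell_1=\sum b_iX_i$, is nonsingular if
and only if $n=2$ and $a_2b_3-a_3b_2\neq 0$.
\end{prop}

\begin{proof}
If equality holds, then $F=F_1=xz+yw$ in the coordinates above. The
converse is Remark \ref{models}. For the last assertion, every common
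zero of $X_0,X_1,\ell_0,\ell_1$ is a singular point. Such a zero exists
unless $n=2$ and the four forms are independent, that is,
$a_2b_3-a_3b_2\neq 0$. In that case the quadric is the hyperbolic
surface, which is nonsingular.
\end{proof}

\begin{prop}[$d=\sqrt q+1$]
If $d=\sqrt q+1$, equality holds in \eqref{bound} if and only if $X$ is
as in case $(2)$.
\end{prop}

\begin{proof}
If equality holds, Claims 1 and 2 give
$$F=xz^r+yw^r+\alpha(x^rz+y^rw).$$
By Proposition \ref{star}, $F(1,0,z,w)=z^r+\alpha z$ has a root
$c\in\Fq^*$. So $\alpha=-c^{r-1}$ and $\alpha^{r+1}=1$. As $\Fq^*$ is
cyclic of order $(r-1)(r+1)$, we have $\alpha=\varepsilon^{r-1}$ for
some $\varepsilon\in\Fq^*$. Substituting $\varepsilon z,\varepsilon w$
for $z,w$ and dividing by $\varepsilon^r$, we obtain the form
$$xz^r+x^rz+yw^r+y^rw.$$
Conversely, this form gives equality by Remark \ref{models}.

It remains to recall why it is equivalent to the diagonal form in
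$(2)$. The norm $t\mapsto t^{r+1}$ takes the value $-1$ at $r+1$
elements of $\Fq$; let $\lambda\neq\mu$ be two of them. Then
$\nu:=1+\lambda\mu^r=1-\lambda/\mu$ is nonzero and
$$(x+z)^{r+1}+(\lambda x+\mu z)^{r+1}=(\nu x)z^r+(\nu x)^rz.$$
Adding the same identity in $y,w$ gives the equivalence.
\end{proof}

\begin{prop}[$d=q+1$]\label{filling}
If $d=q+1$, equality holds in \eqref{bound} if and only if $X$ is as in
case $(1)$. In that case $X$ is nonsingular if and only if
$\det A\neq 0$.
\end{prop}

\begin{proof}
Equality means that $F$ vanishes on $\Fq^{n+2}$, and the forms in $(1)$
do so. Conversely, suppose that $F$ vanishes on $\Fq^{n+2}$. Write
$F=\sum_{i,j}a_{ij}X_iX_j^q+R$, where $R$ has degree less than $q$ in
each variable. Evaluating at the coordinate vectors gives $a_{ii}=0$.
The polynomial
$$\sum_{i<j}(a_{ij}+a_{ji})X_iX_j+R$$
then agrees with $F$ on $\Fq^{n+2}$ and has degree less than $q$ in
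each variable, so it is zero. Since $R$ is homogeneous of degree
$q+1>2$, we get $R=0$ and ${}^t\!A=-A$.

The gradient of $F$ is $A\,{}^t(X_0^q,\dots,X_{n+1}^q)$, and $F$
vanishes wherever its gradient does. Hence $X$ has a singular point
over $\overline{\mathbb{F}}_q$ exactly when $\det A=0$.
\end{proof}

This proves Theorem \ref{main}. For Corollary \ref{cor}, note that a
nonsingular hypersurface of degree at least $2$ has no linear
component, that the hypersurfaces in $(2)$ and $(3)$ are nonsingular
exactly when $n=2$, and that an alternating matrix of odd order has
determinant zero.

\end{document}
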